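\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}} \newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathcal{E}} \newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}} \newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}} \newcommand{\cP}{\mathcal{P}}
\newcommand{\Dir}{\mathsf{D}} \newcommand{\tp}{\mathrm{top}}
\newcommand{\id}{\mathrm{id}} \newcommand{\pt}{\mathrm{pt}}
\newcommand{\gt}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Ind}{Ind} \DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker} \DeclareMathOperator{\ch}{ch}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bf #1}\par\nopagebreak}
\newcommand{\no}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par}
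\renewcommand{\labelenumi}{\arabic{enumi})}

\title{Injectivity and surjectivity of the Baum-Connes map\\ in the real case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $\Gamma$ be a countable discrete group and $B$ a separable real
$\Gamma$-$C^*$-algebra, with complexification $B'$. These data give two assembly
maps \cite{BCH},
\begin{align*}
\mu(\Gamma;B)&: K_j^{\tp}(\Gamma;B')\lra K_j(B'\rtimes_r\Gamma), && j\in\Z/2,\\
\mu_\R(\Gamma;B)&: KO_j^{\tp}(\Gamma;B)\lra KO_j(B\rtimes_r\Gamma), && j\in\Z/8.
\end{align*}
We omit $B$ when $B=\R$. Unless a degree is named, ``injective'' and
``surjective'' refer to all degrees at once.

Baum and Karoubi \cite{BK} deduced from a descent theorem \cite{Karoubi} that
$\mu_\R(\Gamma)$ is bijective whenever $\mu(\Gamma)$ is. Schick \cite{Schick} added
the converse and allowed coefficients (see also \cite{MN}). He showed moreover that,
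\emph{after inverting $2$}, one map is injective, or surjective, exactly when the
other is, and he noted that the algebraic argument breaks down at the prime $2$. To
our knowledge it has remained undecided whether the assembly maps themselves can
differ in this respect. The question matters because Stolz's theorem on positive
scalar curvature \cite{Stolz} assumes the integral injectivity of $\mu_\R(\Gamma)$.
It can no longer be bypassed by assuming bijectivity, since a recent preprint of
OpenAI \cite{OAI} gives a torsion-free group for which $\mu(\Gamma)$ is not injective.

{\bf We determine all the implications which hold, for general $\Gamma$ and $B$ and
without inverting 2, between the injectivity and the surjectivity of the two maps.}
The first result weakens the hypothesis of Baum and Karoubi in two ways.

\no{THEOREM A.} {\it Write $\mu=\mu(\Gamma;B)$ and $\mu_\R=\mu_\R(\Gamma;B)$.
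\begin{enumerate}
\item If at least one of $\mu,\mu_\R$ is injective and at least one is surjective,
then both are isomorphisms.
\item Let $\Z/2$ act by complex conjugation. If $\mu$ is injective and $\coker\mu$
has zero Tate cohomology, then $\mu_\R$ is injective. If $\mu$ is surjective and
$\ker\mu$ has zero Tate cohomology, then $\mu_\R$ is surjective.
\end{enumerate}}

The main result is that injectivity alone does not descend, even without
coefficients.

\no{THEOREM B.} {\it There is a torsion-free group $\Gamma$ with two generators such
that $\mu(\Gamma)$ is injective, while $\mu_\R(\Gamma)$ has a nonzero kernel in every
degree $j\in\Z/8$.}

\medskip
With coefficients, the kernels and cokernels can be prescribed.

\no{THEOREM C.} {\it There is a countable torsion-free group $\Gamma$ with the
following property. For any separable real $C^*$-algebras $A_0,A_1$ and any real
Kasparov class $g\in KK(A_0,A_1)$, there is a separable real
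$\Gamma$-$C^*$-algebra $B$ such that
$$\ker\mu_\R(\Gamma;B)_j\cong\im g_j,\qquad \coker\mu_\R(\Gamma;B)_{j+1}\cong\ker g_j,$$
where $g_j:KO_j(A_0)\to KO_j(A_1)$ is induced by $g$, and such that the same formulas
hold for $\mu(\Gamma;B)$ and the maps $K_j(A_0')\to K_j(A_1')$. Every combination of
injectivity and surjectivity not excluded by Theorem A\,1) occurs for this group.}

\medskip
Theorem A is a short consequence of the exact sequence relating real and complex
$K$-theory. Theorems B and C depend on the main theorem of the preprint \cite{OAI},
quoted in 3.1 and used only through its statement. That theorem supplies a complex
kernel class, which may carry no real $2$-torsion information. A twisted squaring
construction, modelled on Atiyah's Real $K$-theory \cite{Atiyah}, turns it into a real
kernel class generating a copy of $KO_*(\pt)$. For Theorem B we then enlarge the
group, by the method of Kan-Thurston and Baumslag-Dyer-Heller \cite{KT,BDH} in Leary's
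form \cite{Leary}, so that the complex kernel disappears and some real classes
survive. For Theorem C we take an infinite tensor power.

We do not claim that the group in Theorem B is finitely presented. Nor do we decide
whether the other discrepancies given by Theorem C occur with $B=\R$.

\sect{1. The two assembly maps and their obstruction algebra}

\no{1.1.} Groups are countable, $C^*$-algebras are separable, and their tensor
products are minimal. We write $KK^\Gamma$ for the real Kasparov category. For a
proper $\Gamma$-compact space $\Delta$, assembly sends an element of
$KK^\Gamma(C_0(\Delta),B)$ to the image, under its descent, of the canonical class
$1\in KO_0(C_0(\Delta)\rtimes\Gamma)$. It is natural in $B$ and for inclusions of
groups, and it commutes with exterior products and complexification.

If $\Gamma$ is torsion-free and acts trivially on $B$, the source of the assembly map
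is the $K$-homology, with compact supports and coefficients in $B$, of the classifying
space $B\Gamma$. The map $\mu(\Gamma)$ sends the class of a closed spin manifold over
$B\Gamma$ to the index of its Dirac operator twisted by the flat Mishchenko bundle
\cite{Land}.

\no{1.2 THEOREM} (\cite{Schick}; see also \cite{Atiyah,Boersema,Karoubi}). {\it For a
real $C^*$-algebra $A$ there is an exact sequence, natural for Kasparov morphisms,
$$\cdots\lra KO_{j-1}(A)\overset{\eta}{\lra}KO_j(A)\overset{c}{\lra}K_j(A')
\overset{\delta}{\lra}KO_{j-2}(A)\overset{\eta}{\lra}\cdots$$
Here $\eta$ is the product with the generator of $KO_1(\R)$, so that $\eta^3=0$; $c$
is complexification; and $\delta=r\beta^{-1}$, where $r$ forgets the complex structure
and $\beta$ is the Bott element.}

\smallskip
We also use the usual relations $cr=1+\psi$ and $\psi\beta=-\beta\psi$, where $\psi$
is complex conjugation.

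\no{1.3.} The category $KK^\Gamma$ is triangulated and has countable direct sums.
Restriction, induction, complexification, the reduced crossed product and the tensor
product with a fixed algebra preserve exact triangles and direct sums \cite{MN}. A
morphism is a \emph{weak equivalence} if its restriction to every finite subgroup is
invertible. Induction preserves weak equivalences. Let $\cP$ be the localizing
subcategory generated by the algebras induced from finite subgroups. It contains the
proper algebras.

\no{1.4 THEOREM} \cite{MN}. {\it
\begin{enumerate}
\item There is a weak equivalence $\Dir:P\to\R$ with $P\in\cP$. Every morphism from an
object of $\cP$ to $\R$ factors through $\Dir$.
\item The maps $\mu_\R(\Gamma;B)$ and $\mu(\Gamma;B)$ are naturally isomorphic to the
maps induced in real and complex $K$-theory by the descent of $\Dir\otimes\id_B$. They
are bijective for $B\in\cP$, and weak equivalences induce isomorphisms of their
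sources.
\item For $A\in\cP$, the pull-back
$p^*:KK^\Gamma(A,B)\to RKK^\Gamma(\underline{E}\Gamma;A,B)$ is bijective.
\end{enumerate}}

Completing the descent of $\Dir\otimes\id_B$ to an exact triangle gives the
obstruction algebra of \cite{MN}:

\no{1.5 COROLLARY.} {\it There are a real $C^*$-algebra $O$ and an exact sequence
$$\cdots\to KO_j(O)\overset{\partial}{\to}KO_j^{\tp}(\Gamma;B)
\overset{\mu_\R}{\to}KO_j(B\rtimes_r\Gamma)\to KO_{j-1}(O)\to\cdots,$$
together with a complex one, containing $\partial':K_j(O')\to K_j^{\tp}(\Gamma;B')$ and
$\mu$. Their maps commute with $\eta,c,\delta,\psi$.}

\smallskip
Thus $\mu_\R$ is injective if and only if $\partial=0$, and surjective if and only if
$\partial$ is injective. The same holds for $\mu$ and $\partial'$.

\sect{2. Proof of Theorem A}

\no{2.1.} Put $F=KO_*(O)$ and $F'=K_*(O')$. By 1.2, $F=0$ implies $F'=0$, and then
both assembly maps are bijective. Since $\eta^3=0$, part 1) will follow if $\eta$ is
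injective or surjective on $F$. There are four cases.
\begin{itemize}
\item If $\mu_\R$ is bijective, then $F=0$.
\item If $\mu$ is bijective, then $F'=0$, so $\eta$ is surjective on $F$.
\item If $\mu$ is injective and $\mu_\R$ surjective, then
$\partial\delta=\delta\partial'=0$ with $\partial$ injective. So $\delta=0$ on $F'$,
and $\eta$ is injective on $F$.
\item If $\mu_\R$ is injective and $\mu$ surjective, then $\partial'c=c\partial=0$
with $\partial'$ injective. So $c=0$ on $F$, and $\eta$ is surjective on $F$.
\end{itemize}

\no{2.2.} In part 2), $F'$ is isomorphic to $\coker\mu$ (with a shift of degree) or to
$\ker\mu$, so its Tate cohomology is zero. As
$c\delta=(1+\psi)\beta^{-1}=\beta^{-1}(1-\psi)$, this gives
$\ker c\delta=\im c\delta$ on $F'$.

Suppose that $y\in F$ and $\eta^2y=0$. Write $\eta y=\delta z$. Then $c\delta z=0$,
so $z=c\delta z'$ for some $z'$, and $\eta y=\delta c\delta z'=0$. Hence $\eta$ is
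injective on $\eta F$. Being nilpotent, it is zero on $F$. Therefore $\delta:F'\to F$
is onto and $c:F\to F'$ is injective. If $\partial'=0$, then
$\partial\delta=\delta\partial'$ gives $\partial=0$. If $\partial'$ is injective, then
$c\partial=\partial'c$ shows that $\partial$ is injective. \epf

\sect{3. From a complex kernel class to a real one}

\no{3.1 THEOREM} \cite[Theorem 1.1]{OAI}. {\it There are a finitely generated
torsion-free group $G$, an injection $i:\Z^2\to G$ and a class
$\kappa\in H^2(BG;\Z)$ such that $\langle i^*\kappa,[T^2]\rangle=1$ and $\mu(G)$
annihilates the image in $K_0(BG)$ of the spin Dirac class of $T^2$.}

\smallskip
The rest of this section proves the following consequence.

\no{3.2 PROPOSITION.} {\it There are a finitely generated torsion-free group $H$, a
real vector bundle $\xi$ on $BH$, and a closed spin $24$-manifold $M_0$ over $BH$,
whose class $x\in KO_{24}(BH)=KO_0(BH)$ satisfies
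$$\mu_\R(H)(x)=0,\qquad \langle\xi,x\rangle=1\in KO_0(\pt).$$}

\no{3.3. The group and the manifold.} Let $\Sigma$ be the orientation cover of
$\bar\Sigma=\RP^2\#T^2$, with deck involution $\sigma$. It has genus two. Put
$$\iota(g_1,g_2,s_1,s_2)=(g_2,g_1,\sigma s_1,\sigma s_2),$$
and form the following quotients by free involutions:
\begin{gather*}
N=(\Sigma\times\Sigma)/(\sigma,\sigma),\qquad
M=(T^2\times T^2\times\Sigma\times\Sigma)/\iota,\\
X=(BG\times BG\times\Sigma\times\Sigma)/\iota.
\end{gather*}
The injection $i$ induces $f:M\to X$. The space $X$ is aspherical, with fundamental
group $G_1=(G\times G)\rtimes Q$. Here $Q=\pi_1N$ exchanges the two factors through
the homomorphism $Q\to\Z/2$ defined by the double cover of $N$. Since $G$ and $Q$ are
finitely generated and torsion-free, so is $G_1$.

Let $a\in H^1(N;\Z/2)$ be the class of this double cover. Let $V\to N$ be the flat
Hermitian bundle with fibre $\C^2$ whose holonomy exchanges the coordinates. Then $TM$
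is the pull-back of $TN\oplus V$. The total Stiefel-Whitney class of $V$ is $(1+a)^2$.
The bundle $TN$ is the sum of two pull-backs of $T\bar\Sigma$, each with total class
$1+a+a^2$. Hence
$$w(TN\oplus V)=(1+a+a^2)^2(1+a)^2=1+a^6=1.$$
Choose a spin structure on $TN\oplus V$ and pull it back to $M$. Let
$y=f_*[M]\in KO_8(BG_1)$.

\no{3.4 LEMMA.} {\it There is a real plane bundle $\xi_1$ on $X$ with
$\langle\xi_1,y\rangle=\pm1\in KO_8(\pt)=\Z$.}

\pf The map $(z,w)\mapsto(-\bar w,\bar z)$ defines an antilinear lift, of square $-1$,
of the antipodal map of $\CP^1$ to the tautological bundle. The collapse
$\bar\Sigma\to\RP^2$ lifts to an equivariant map $\Sigma\to\CP^1$ of degree $\pm1$.
Pulling back, we obtain a line bundle $\cH$ on $\Sigma$ of degree $\pm1$, with an
antilinear lift $J$ of $\sigma$ such that $J^2=-1$.

Let $\cL$ be the line bundle on $BG$ with Chern class $\kappa$. On
$E=\cL\boxtimes\bar\cL\boxtimes\cH\boxtimes\cH$ the formula
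$$l\otimes\bar m\otimes u\otimes v\longmapsto m\otimes\bar l\otimes Ju\otimes Jv$$
defines an antilinear involution covering $\iota$. The quotient is a real plane bundle
$\xi_1$ on $X$, and $\xi_1\otimes\C$ lifts to $E\oplus\bar E$.

Complexification is an isomorphism $KO_8(\pt)\to K_8(\pt)$. So
$\langle\xi_1,y\rangle$ is the complex index of the Dirac operator of $M$ twisted by
$f^*\xi_1\otimes\C$. We compute it on the double cover, a product of surfaces, where
$\hat A=1$:
$$\langle\xi_1,y\rangle
=\frac12\int_{T^2\times T^2\times\Sigma\times\Sigma}(\ch E+\ch\bar E)
=\int_{T^2\times T^2\times\Sigma\times\Sigma}\frac{c_1(E)^4}{4!}.$$
Up to the choice of orientation, this is the product of the degrees of the four
factors of $E$, each of which is $\pm1$. \epf

\no{3.5 LEMMA.} {\it The complexification of $y$ lies in the kernel of $\mu(G_1)$.}

\pf All algebras in this proof are complex. Put $A=C_r^*(G)$ and
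$C=C_r^*(G_1)=(A\otimes A)\rtimes_rQ$. Let $\cM$ be the flat bundle of $A$-modules on
$T^2$ defined by $i$. Let $D$ be the Dirac operator of the flat torus, with its
translation-invariant spin structure, on the graded Hilbert $A$-module
$\E=L^2(T^2;\Lambda^*\C\otimes\cM)$. The complex $K$-homology class of $T^2$ does not
depend on the spin structure, so $D$ has index zero by 3.1.

There is a bounded odd self-adjoint operator $R$ on $\E$ such that $D+R$ is
invertible. Indeed, $D^+$ is an $A$-Fredholm operator of index zero from the Sobolev
module $H^1$ to $L^2$, and both modules are isomorphic to $\ell^2(A)$. Such an
operator has an invertible compact perturbation \cite{Mingo}. By density, we may take
the perturbation to be of finite rank and defined by smooth sections. It is then
bounded on $L^2$, and it serves as $R^+$. Fix $\varepsilon>0$ with
$(D+R)^2\geq\varepsilon$.

The group $Q$ acts by unitaries on the Hilbert $C$-module
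$$\F=(\E\gt\E)\otimes_{A\otimes A}C.$$
It acts on $\E\gt\E$ through the graded flip, and on $C$ by left multiplication. The
operators $D_v=D\gt1+1\gt D$ and $R_v=R\gt1+1\gt R$ commute with this action. They
therefore define parallel odd operators on the flat bundle $\tilde N\times_Q\F$ over
$N$, where $\tilde N$ is the universal cover.

Give $M$ a locally product metric. The complex spinor bundle of $TN\oplus V$ splits,
with its connection, as $S_N\gt\Lambda^*V$, where $S_N$ is a Clifford module for $TN$.
The holonomy of $\Lambda^*V$ is the graded flip of $\Lambda^*\C\gt\Lambda^*\C$. The
Mishchenko bundle of $G_1$ lifts to
$(\cM\boxtimes\cM)\otimes_{A\otimes A}C$ on $T^2\times T^2\times\tilde N$.
Consequently the spinors on $M$ with coefficients in this bundle are the sections of
$S_N\gt(\tilde N\times_Q\F)$ over $N$, and the twisted Dirac operator is
$$D_M=D_N+D_v.$$
Here $D_N$ is the Dirac operator of $S_N$ twisted by $\tilde N\times_Q\F$. It
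anticommutes with $D_v+R_v$, because the latter is odd and parallel. The two summands
$(D+R)\gt1$ and $1\gt(D+R)$ of $D_v+R_v$ also anticommute. Hence
$$(D_M+R_v)^2=D_N^2+(D+R)^2\gt1+1\gt(D+R)^2\geq2\varepsilon$$
as quadratic forms on the smooth sections, which form a core. So $D_M+R_v$ is
invertible. Since $D_M$ has $C$-compact resolvent and $R_v$ is bounded, $D_M$ and
$D_M+R_v$ have the same index. This index is therefore zero. \epf

\no{3.6. Proof of 3.2.} By 3.5 and 1.2, $\mu_\R(G_1)(y)=\eta z$ for some $z$. Take
$H=G_1^3$, $M_0=M^3$ and $\xi=\xi_1\boxtimes\xi_1\boxtimes\xi_1$. Then
$x=y\times y\times y$, and
$$\mu_\R(H)(x)=\pm\eta^3(z\times z\times z)=0.$$
By 3.4, $\langle\xi,x\rangle=\pm1$. Reversing the orientation of $M_0$ if necessary
gives $+1$. \epf

\sect{4. Proof of Theorem B}

\no{4.1 THEOREM} \cite{Pimsner,Oyono}. {\it Let $\Gamma$ be an amalgamated product or
an HNN extension of torsion-free groups, with vertex groups $\Gamma_v$ and edge group
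$L$. The complex assembly maps form a morphism from the Mayer-Vietoris exact sequence
$$\cdots\to K_j(BL)\to\bigoplus_vK_j(B\Gamma_v)\to K_j(B\Gamma)\to K_{j-1}(BL)\to\cdots$$
to Pimsner's exact sequence for the reduced $C^*$-algebras of these groups.}

\smallskip
By the four lemma, $\mu(\Gamma)$ is injective if $\mu(L)$ is bijective and all the
$\mu(\Gamma_v)$ are injective.

\no{4.2 THEOREM} \cite[Theorem A]{Leary}. {\it To a simplicial complex $Z$ one can
associate a locally $\mathrm{CAT}(0)$ cubical complex $T_Z$ and a homology isomorphism
$t:T_Z\to Z$. An inclusion of simplicial complexes induces an inclusion of cubical
complexes which is injective on fundamental groups. The construction preserves unions
and finiteness.}

\smallskip
If $Z$ is countable and connected, then $T_Z$ is aspherical, and $\pi_1T_Z$ is
countable, torsion-free and has the Haagerup property \cite{Leary,NR}. Its assembly map
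is therefore bijective \cite{HK}.

\no{4.3 LEMMA.} {\it Let $K$ be a torsion-free group, $Z$ a connected countable CW
complex, and $h:Z\to BK$ a map with mapping cone $C_h$. There are a torsion-free group
$\Gamma_h\supset K$ and a homology isomorphism $B\Gamma_h\to C_h$ extending the
inclusion of $BK$. If $h$ is surjective in complex $K$-homology, then $\mu(\Gamma_h)$
is injective.}

\pf We may assume that $Z$ is simplicial. Let $\hat Z$ be the cone on $Z$, and put
$L=\pi_1T_Z\subset\hat L=\pi_1T_{\hat Z}$. The group $\hat L$ is acyclic. Let
$\rho:L\to K$ be induced by $h\circ t$, and embed $L$ in $K\times\hat L$ by
$l\mapsto(\rho(l),l)$. Define
$$\Gamma_h=(K\times\hat L)*_L\hat L.$$
This group is torsion-free. Its classifying space is the double mapping cylinder of
$BK\times T_{\hat Z}\leftarrow T_Z\to T_{\hat Z}$. This diagram maps to
$BK\leftarrow Z\to\pt$ by three homology isomorphisms, which gives the required map to
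$C_h$.

Suppose that $h$ is surjective in $K$-homology, and let $z\in K_j(B\Gamma_h)$ satisfy
$\mu(\Gamma_h)(z)=0$. By 4.1 and the injectivity of $\mu(L)$, the boundary of $z$ in
$K_{j-1}(BL)$ is zero. So $z$ comes from $K_j(BK\times B\hat L)\oplus K_j(B\hat L)$.
The map
$$K_j(BL)\lra K_j(BK\times B\hat L)\cong K_j(BK)$$
is onto, so $z$ comes from the second summand alone, which is $K_j(\pt)$. Thus $z=0$
if $j$ is odd, and $z=n[\pt]$ if $j$ is even. In the latter case the canonical trace
of $\mu(\Gamma_h)(z)$ is $n$, so $n=0$. \epf

\no{4.4.} We shall apply 4.3 to a map which is onto in complex $K$-homology but not in
real $K$-homology. Let $W=T^4\#\CP^2$ and let $q:W\to T^4$ be the collapse, of degree
one.

\no{4.5 LEMMA.} {\it For every CW complex $Y$, the map
$\id\times q:Y\times W\to Y\times T^4$ is surjective in complex $K$-homology. The spin
fundamental class $[T^4]$ is not in the image of $q_*:KO_4(W)\to KO_4(T^4)$.}

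\pf The manifold $W$ is spin$^c$. As $q$ has degree one, $q_*[W]$ is a fundamental
class of $T^4$ in complex $K$-homology. Poincar\'e duality and the formula
$q_*(q^*b\cap[W])=b\cap q_*[W]$ show that $q_*$ is onto. Since $K_*(T^4)$ is free, the
K\"unneth formula gives the first assertion.

The collapse $T^4\to S^4$ takes $[T^4]$ to a generator of $\widetilde{KO}_4(S^4)$. Its
composite with $q$ has degree one, so by Hopf's theorem it is homotopic to
$W\to\CP^2\to S^4$. But the generator does not come from $\widetilde{KO}_4(\CP^2)$:
its boundary in $\widetilde{KO}_3(S^2)=KO_1(\pt)$ is the class $\eta\neq0$ of the
attaching map. \epf

\no{4.6. The kernel classes.} Take $H$, $x$, $\xi$ from 3.2, and put
$Y=BH\times T^7$. For $0\leq k\leq7$, choose a coordinate torus $T^k\subset T^7$. Let
$\theta_k\in KO^k(T^7)$ be the pull-back of a generator under $T^7\to T^k\to S^k$, with
$\theta_0=1$. The classes
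$$x_k=x\times[T^k]\in KO_k(Y),\qquad \varphi_k=\xi\times\theta_k\in KO^k(Y)$$
satisfy $\langle\varphi_k,x_k\rangle=\pm1$.

Apply 4.3 to $K=H\times\Z^7\times\Z^4$ and
$$h=\id\times q:Y\times W\lra Y\times T^4=BK.$$
By 4.5, $\mu(\Gamma_h)$ is injective. The classes
$z_k=x_k\times[T^4]\in KO_{k+4}(BK)$ lie in the kernel of $\mu_\R(K)$, because they are
exterior multiples of $x$.

\emph{The image of $z_k$ in $KO_{k+4}(C_h)$ is nonzero.} Otherwise $z_k=h_*w$ for some
$w\in KO_{k+4}(Y\times W)$. The slant product of $w$ with $\varphi_k$ would then be an
element of $KO_4(W)$ mapping to $\pm[T^4]$, contrary to 4.5.

\no{4.7. Passage to two generators.} We use the embedding of \cite{HNN}. List the
elements of $\Gamma_h$ as $\gamma_0=1,\gamma_1,\gamma_2,\dots$, and let $F_2$ be free
on $a,b$. Let $\Gamma$ be the HNN extension of $\Gamma_h*F_2$ with stable letter $s$
and relations
$$s^{-1}(b^{-n}ab^n)s=\gamma_na^{-n}ba^n\qquad(n\geq0).$$
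Both associated subgroups are free on the displayed elements. The group $\Gamma$ is
torsion-free and is generated by $a$ and $s$. Countable free groups have bijective
assembly maps, so two applications of 4.1 show that $\mu(\Gamma)$ is injective.

The space $B\Gamma$ is obtained from $B\Gamma_h$ by attaching cells of dimensions $1$
and $2$. The cone $C_h$ is simply connected, since $h$ is onto on fundamental groups.
So $B\Gamma_h\to C_h$ extends over $B\Gamma$. By 4.6, the image of $z_k$ in
$KO_{k+4}(B\Gamma)$ is nonzero. By naturality for $K\subset\Gamma$, it lies in the
kernel of $\mu_\R(\Gamma)$. As $k+4$ runs over $\Z/8$, this proves Theorem B. \epf

\sect{5. Proof of Theorem C}

\no{5.1.} Take $H$, $M_0$, $x$, $\xi$ from 3.2. Lemma 4.3, applied to the identity of
$BH$, embeds $H$ in a torsion-free acyclic group $\Gamma_1$. All groups in this section
are torsion-free, so a weak equivalence is simply a morphism which becomes invertible
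when the action is forgotten.

\no{5.2 LEMMA.} {\it There is a weak equivalence $\nu\in KK^{\Gamma_1}(\R,B_1)$ whose
descent sends $[1]\in KO_0(C_r^*(\Gamma_1;\R))$ to zero.}

\pf Let $\Dir:P\to\R$ be as in 1.4 for the group $H$. The bundle $\xi$ defines an
element of $RKK^H(\underline{E}H;\R,\R)$. By 1.4\,3), there is $\theta\in KK^H(P,\R)$
with $p^*\theta=\xi\circ p^*\Dir$.

Let $\tilde M_0$ be the $H$-cover of $M_0$. Let $d\in KK^H(C_0(\tilde M_0),\R)$ be its
Dirac class, and $d_\xi$ the Dirac class twisted by $\xi$. By 1.4\,1), we can write
$d=\Dir\circ\tilde d$. We claim that $\theta\circ\tilde d=d_\xi$. After applying $p^*$,
the two sides are $p^*d$ twisted by the pull-backs of $\xi$ to
$\underline{E}H\times\tilde M_0$ from the first and from the second factor. These
bundles are isomorphic, because any two $H$-maps from this product to
$\underline{E}H$ are $H$-homotopic. The claim follows from 1.4\,3).

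Put $\tilde x=\tilde d_*(1)\in KO_0(P\rtimes_rH)$. By 1.1,
$$\Dir_*\tilde x=\mu_\R(H)(x)=0,\qquad \theta_*\tilde x=\mu_\R(H)(\xi\cap x).$$

Now induce from $H$ to $\Gamma_1$. Green's imprimitivity theorem lets us regard
$\tilde x$ as a class in $KO_0(\Ind P\rtimes_r\Gamma_1)$. Let
$\epsilon:c_0(\Gamma_1/H)\to\R$ be the Kasparov morphism defined by
$\ell^2(\Gamma_1/H)$. Its descent corresponds to the inclusion
$C_r^*(H;\R)\subset C_r^*(\Gamma_1;\R)$. Put
$$\alpha_1=\Ind\Dir:\Ind P\to c_0(\Gamma_1/H),\qquad
\alpha_2=\epsilon\circ\Ind\theta:\Ind P\to\R.$$
Then $\alpha_{1*}\tilde x=0$. Since $\Gamma_1$ is acyclic, the image of $\xi\cap x$ in
$KO_0(B\Gamma_1)=KO_0(\pt)$ is $\langle\xi,x\rangle=1$. Hence
$\alpha_{2*}\tilde x=[1]$.

Define $B_1$, $\lambda$ and $\nu$ by an exact triangle
$$\Ind P\xrightarrow{(\alpha_1,-\alpha_2)}c_0(\Gamma_1/H)\oplus\R
\xrightarrow{(\lambda,\nu)}B_1.$$
As $\alpha_1$ is a weak equivalence, so is $\nu$. Finally,
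$\nu_*[1]=\nu_*\alpha_{2*}\tilde x=\lambda_*\alpha_{1*}\tilde x=0$. \epf

\no{5.3 LEMMA.} {\it Let $\Gamma=\bigoplus_{n\geq1}\Gamma_1$. There is a morphism
$u\in KK^\Gamma(c_0(\Gamma),B_\infty)$ such that, for every real $C^*$-algebra $A$ with
trivial action, $u\otimes\id_A$ induces an isomorphism on $KO_*^{\tp}(\Gamma;-)$ and
$$KO_*((B_\infty\otimes A)\rtimes_r\Gamma)=0.$$}

\pf Let $\Gamma$ act on $B_n=B_1^{\otimes n}$ through its first $n$ coordinates, with
$B_0=\R$. Let $B_\infty$ be the homotopy colimit in $KK^\Gamma$ of the weak
equivalences $\id\otimes\nu:B_n\to B_{n+1}$. Both functors in the statement are
homological and commute with countable direct sums. Their values on
$B_\infty\otimes A$ are therefore the colimits of their values on $B_n\otimes A$.

A class in $KO_*((B_n\otimes A)\rtimes_r\Gamma)$ comes from the crossed product by
$\Gamma_1^m$ for some $m\geq n$. Its image at stage $m$ thus comes from some
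$z\in KO_*((B_m\otimes A)\rtimes_r\Gamma_1^m)$. Its image at stage $m+1$ comes from
$z\times\nu_*[1]$, which is zero by 5.2. This proves the vanishing.

Let $u$ be the composite $c_0(\Gamma)\to\R\to B_\infty$, the first morphism being
defined by $\ell^2(\Gamma)$. After tensoring with $A$, the second morphism induces an
isomorphism on $KO_*^{\tp}$ by 1.4\,2). The first induces the map from $KO_*(A)$ to
the $KO$-homology of $B\Gamma$ with coefficients in $A$ given by the base point. This
is an isomorphism because $\Gamma$ is acyclic. \epf

\no{5.4. Construction of $B$.} Given $g\in KK(A_0,A_1)$, define $B$ by an exact
triangle
$$c_0(\Gamma)\otimes A_0\xrightarrow{(u\otimes\id,\ \id\otimes g)}
(B_\infty\otimes A_0)\oplus(c_0(\Gamma)\otimes A_1)\lra B.$$
Let $v:c_0(\Gamma)\otimes A_1\to B$ be the second component of the last morphism. By
5.3, $v$ induces an isomorphism on $KO_*^{\tp}(\Gamma;-)$. On crossed products, 5.3
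reduces the exact sequence of the triangle to
$$\cdots\to KO_j(A_0)\overset{g_j}{\to}KO_j(A_1)\overset{v_*}{\to}
KO_j(B\rtimes_r\Gamma)\to KO_{j-1}(A_0)\to\cdots$$
The assembly map is bijective for $c_0(\Gamma)\otimes A_1\in\cP$. By naturality,
$\mu_\R(\Gamma;B)$ is therefore isomorphic to this map $v_*$, which gives the stated
kernel and cokernel. Tensoring the triangle with $\C$, and using 5.3 for $A=A_0'$,
gives the complex statement.

\no{5.5. The possible combinations.} Say that a map has type I if it is injective but
not surjective, type S if it is surjective but not injective, and type N if it is
neither. Besides the case of two isomorphisms, which is realized by $g=\id_0$,
Theorem A\,1) allows seven pairs of types: all except (I,\,S) and (S,\,I). By 5.4, in
either theory, assembly is injective exactly when $g_*=0$, and surjective exactly when
$g_*$ is injective.

Write $S$ for suspension and regard $\C$ as a real algebra. The classes
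$\beta^k\in KO_{2k}(\C)$, for $0\leq k\leq3$, define a morphism $e$ from
$U=\bigoplus_{k=0}^3S^{-2k}\R$ to $\C$. Complete it to an exact triangle
$$U\overset{e}{\lra}\C\overset{g_1}{\lra}U_1\overset{g_2}{\lra}S^{-1}U.$$
In real $K$-theory, $e_*$ is onto and has a nonzero kernel. Thus $g_{1*}$ is zero on a
nonzero group, and $g_{2*}$ is injective and nonzero. In complex $K$-theory, $e_*$ is
in each even degree the map $\Z^4\to K_0(\C\otimes_\R\C)=\Z^2$ sending the $k$-th
generator to $(1,(-1)^k)$. Its kernel is nonzero and its image has index two. Thus
$g_{1*}$ and $g_{2*}$ are both nonzero and non-injective.

This gives the last two rows of the following table. The other rows are read off from
the groups $KO_*(\R)$ and $K_*(\C)$.
$$\begin{array}{l|c|c}
g & \mu(\Gamma;B) & \mu_\R(\Gamma;B)\\ \hline
\R\to0 & \mathrm{I} & \mathrm{I}\\
\id:\R\to\R & \mathrm{S} & \mathrm{S}\\
\mbox{the direct sum of these two} & \mathrm{N} & \mathrm{N}\\
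\eta:S^{-1}\R\to\R & \mathrm{I} & \mathrm{N}\\
\mbox{the inclusion }\R\to\C & \mathrm{S} & \mathrm{N}\\
g_1 & \mathrm{N} & \mathrm{I}\\
g_2 & \mathrm{N} & \mathrm{S}
\end{array}$$
All seven pairs occur, and Theorem C is proved. \epf

\end{document}
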